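\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\prob}{\mathcal P(\X)}
\newcommand{\probt}{\mathcal P_2(\X)}
\newcommand{\Ent}[1]{H(#1\,|\,\mm)}
\newcommand{\Fis}[1]{I(#1\,|\,\mm)}

\title[A weighted $L^2$ proof of the HWI inequality]{A weighted $L^2$ proof of the HWI inequality}
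\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the HWI inequality between two arbitrary measures on a weighted Riemannian manifold, for a curvature bound of either sign. It consists in applying two classical heat flow estimates, the log-Harnack inequality and the integral maximum principle, to one explicit function. No transport map and no interpolation of measures is needed, and the entropy is never differentiated.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The HWI inequality of Otto and Villani \cite{OV00} bounds the relative entropy $H$ in terms of the Wasserstein distance $W_2$ and the Fisher information $I$, under a lower bound $\kappa$ on the curvature of the reference measure $\mm$. Its strong form, called HWI$^*$ by Gentil, L\'eonard, Ripani and Tamanini \cite{GLRT}, compares two arbitrary measures $\mu_0$ and $\mu_1$. It contains both the Talagrand and the logarithmic Sobolev inequalities, see Proposition \ref{prop-hwi} and Theorem \ref{thm-hwi}.

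The proofs of the strong form that we know of all carry $\mu_0$ to $\mu_1$ and keep track of the entropy on the way, and most of their work goes into regularity. Those based on the optimal map \cite{OV00,CE02,CMS06,Villani09,KST20} rest on the Brenier--McCann theorem and on the second order analysis of the map's potential, with Jacobi fields in the Riemannian case. The route through the evolution variational inequality \cite{DS08,AGS15} differentiates the entropy along regularized curves of measures. The proof in \cite{GLRT} uses the solution of the Schr\"odinger problem, the dynamical formula for its cost and its zero-noise limit.

Much lighter, and closest to ours, is the semigroup argument of Bobkov, Gentil and Ledoux \cite{BoGL01} for $\mu_0=\mm$. Bakry, Gentil and Ledoux \cite[Section 1]{BaGL15} extended it to two measures when $\kappa=0$, and Wu gave a coupling version in the Gaussian case, see \cite{CF23}. It combines the log-Harnack inequality with the decay of the Fisher information. When $\kappa>0$, however, it reaches HWI$^*$ only in the range $\kappa W_2\le\sqrt I$, which leaves out the Talagrand inequality.

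Here we keep the log-Harnack inequality and change the function to which it is applied. If $\rho_1$ is the density of $\mu_1$ and $\psi$ is a Kantorovich potential, we take essentially
\[
f=\sqrt{\rho_1}\,e^{-\psi/2\eps}.
\]
Because of the square root, the error term is a weighted $L^2$ norm of the heat flow of $f$ at time $\eps$. This norm decreases in time by the integral maximum principle of Aronson and Grigor'yan \cite{Aronson67,Grigoryan94}, which amounts to one integration by parts. Letting $\eps\downarrow0$ gives HWI$^*$ for every $\kappa$ at once. Both estimates are classical. What we have not found in the literature is their combination through this choice of $f$.

Section \ref{sec-statement} contains the statements. Section \ref{sec-tools} lists the textbook facts that we use: basic properties of the heat and Hopf--Lax semigroups, the Bakry--\'Emery gradient estimate, and Kantorovich duality. The proof is in Section \ref{sec-proof}, where the two estimates are proved and then combined in Lemma \ref{lem-main}. Section \ref{sec-remarks} compares the argument with earlier ones and, for completeness, derives the gradient estimate from Bochner's formula.

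\section{Statement of the inequality}\label{sec-statement}

\subsection*{Setting}
Throughout, $(\X,g)$ is a complete connected smooth Riemannian manifold without boundary, for instance $\R^n$, and $\sfd$ is its distance. The reference measure is a probability measure $\mm=e^{-V}{\rm Vol}$, where $V$ is smooth and
\begin{equation}\label{eq-cd}
\Ric+\Hess\,V\ge\kappa g
\end{equation}
for some $\kappa\in\R$. We write $\prob$ for the Borel probability measures on $\X$ and $\probt$ for those with a finite second moment.

\subsection*{Relative entropy}
We set $\Ent\mu:=\int\rho\log\rho\,\d\mm\in[0,\infty]$ if $\mu=\rho\mm$, and $\Ent\mu:=\infty$ if $\mu$ has no density. Jensen's inequality, applied under $\mu$ to $e^F/\rho$, gives for every bounded Borel function $F$
\begin{equation}\label{eq-jensen}
\int F\,\d\mu\le\Ent\mu+\log\int e^F\,\d\mm.
\end{equation}

\subsection*{Quadratic transport cost}
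For $\mu_0,\mu_1\in\probt$, the number $W_2^2(\mu_0,\mu_1)$ is the infimum of $\int\sfd^2(x,y)\,\pi(\d x\d y)$ over all $\pi$ with first marginal $\mu_0$ and second marginal $\mu_1$.

\subsection*{Fisher information}
Let $W^{1,2}$ be the space of functions in $L^2(\mm)$ whose weak gradient is in $L^2(\mm)$. We set $\Fis\mu:=4\int|\nabla\sqrt\rho|^2\,\d\mm$ if $\mu=\rho\mm$ with $\sqrt\rho\in W^{1,2}$, and $\Fis\mu:=\infty$ in all other cases.

\begin{proposition}[HWI$^*$ inequality]\label{prop-hwi}
If $\mu_0,\mu_1\in\probt$ and $\Ent{\mu_0}<\infty$, then
\[
\Ent{\mu_1}-\Ent{\mu_0}\le W_2(\mu_0,\mu_1)\sqrt{\Fis{\mu_1}}-\frac\kappa2W_2^2(\mu_0,\mu_1).
\]
\end{proposition}

The three usual corollaries follow as in \cite{OV00,GLRT}.

\begin{theorem}\label{thm-hwi}
Suppose that $\mm\in\probt$.
\begin{enumerate}[(a)]
\item HWI inequality: for all $\nu\in\probt$,
\[
\Ent\nu\le W_2(\nu,\mm)\sqrt{\Fis\nu}-\frac\kappa2W_2^2(\nu,\mm).
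\]
\item Talagrand inequality: for all $\nu\in\probt$,
\[
\frac\kappa2W_2^2(\nu,\mm)\le\Ent\nu.
\]
\item Logarithmic Sobolev inequality: if $\kappa>0$, then for all $\nu\in\prob$,
\[
\Ent\nu\le\frac1{2\kappa}\Fis\nu.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Item (a) is the case $(\mu_0,\mu_1)=(\mm,\nu)$. Item (b) is trivial if $\Ent\nu=\infty$, and otherwise it is the case $(\mu_0,\mu_1)=(\nu,\mm)$. For $\nu\in\probt$, item (c) follows from (a) and $W\sqrt I-\kappa W^2/2\le I/2\kappa$. It extends to $\prob$ by Lemma \ref{lem-trunc}.
\end{proof}

\begin{remarks}\label{rem-setting}\
\begin{enumerate}[(a)]
\item Both settings of \cite{GLRT} are covered. The Euclidean one is \eqref{eq-cd} on $\R^n$. The Riemannian one assumes
\[
\Ric+\Hess\,V-\frac{\nabla V\otimes\nabla V}{N-n}\ge\kappa g,
\]
which implies \eqref{eq-cd}. Completeness and connectedness are tacit in \cite{GLRT}. We do not need $V\ge0$.
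\item Proposition \ref{prop-hwi} is trivial if $\Fis{\mu_1}=\infty$: either the right-hand side is infinite, or $\mu_0=\mu_1$ and the left-hand side vanishes.
\end{enumerate}
\end{remarks}

\section{Heat and Hopf--Lax semigroups}\label{sec-tools}

\subsection*{The heat semigroup}
Let $L:=\Delta-\nabla V\cdot\nabla$ and let $P_t=e^{tL}$ be the associated self-adjoint semigroup on $L^2(\mm)$. Since $\X$ is complete, $C_c^\infty(\X)$ is dense in $W^{1,2}$. Since $\mm$ is finite, $W^{1,2}$ contains the bounded Lipschitz functions. The following facts involve no curvature assumption, see \cite{Grigoryan09}.

The operator $P_t$ has a smooth positive kernel with respect to $\mm$, and $P_t1=1$. If $u$ is smooth and $u,\nabla u,Lu$ are bounded, then $LP_tu=P_tLu$. For $f\in L^2(\mm)$, the function $P_tf$ is a smooth solution of $\partial_tP_tf=LP_tf$ on $(0,\infty)\times\X$. As a curve in $L^2(\mm)$, it is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. For $t>0$ it lies in $W^{1,2}$ and
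\begin{equation}\label{eq-ibp}
\int v\,\partial_tP_tf\,\d\mm=-\int\langle\nabla v,\nabla P_tf\rangle\,\d\mm,\qquad v\in W^{1,2}.
\end{equation}
If $f\in W^{1,2}$, the curve is also continuous in $W^{1,2}$ on $[0,\infty)$.

Hypothesis \eqref{eq-cd} enters only through the Bakry--\'Emery estimate \cite{BaGL14}: for bounded Lipschitz $f$ and $t>0$,
\begin{equation}\label{eq-be}
|\nabla P_tf|^2\le e^{-2\kappa t}P_t(|\nabla f|^2).
\end{equation}
This is also one of the inputs of \cite{GLRT}. A proof is recalled in Section \ref{sec-remarks}.

\subsection*{The Hopf--Lax semigroup}
For a bounded $\ell$-Lipschitz function $\psi$, let $Q_0\psi:=\psi$ and
\[
Q_s\psi(x):=\min_{y\in\X}\Big\{\psi(y)+\frac{\sfd^2(x,y)}{2s}\Big\},\qquad s>0.
\]
Every minimizer $y$ satisfies $\sfd(x,y)\le2\ell s$, and consequently $(s,x)\mapsto Q_s\psi(x)$ is bounded and Lipschitz on $[0,1]\times\X$. Let $(s,x)$ be a point of differentiability and $y$ a minimizer for it. The function $(s',x')\mapsto\psi(y)+\sfd^2(x',y)/2s'$ touches $Q\psi$ from above at $(s,x)$. Hence $\partial_sQ_s\psi(x)=-\sfd^2(x,y)/2s^2$ and $|\nabla Q_s\psi|(x)\le\sfd(x,y)/s$. By Rademacher's theorem,
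\begin{equation}\label{eq-hj}
\partial_sQ_s\psi+\frac12|\nabla Q_s\psi|^2\le0\qquad\text{a.e. on }(0,1)\times\X.
\end{equation}

\subsection*{Kantorovich potentials}
Let $\mu_0,\mu_1$ have compact supports. Kantorovich duality provides an optimal coupling $\pi$ and a bounded Lipschitz function $\psi$ on $\X$ such that
\[
Q_1\psi(x)=\psi(y)+\frac12\sfd^2(x,y)\qquad\text{for $\pi$-a.e. }(x,y).
\]
(Apply \cite[Theorem 5.10]{Villani09} to the bounded Lipschitz cost $\frac12\min\{\sfd,D\}^2$, where $D$ is the diameter of the union of the supports.) For such a pair, $y$ minimizes $\psi+\frac12\sfd^2(x,\cdot)$, so that $|\nabla\psi|(y)\le\sfd(x,y)$ whenever $\psi$ is differentiable at $y$. If $\mu_1\ll\mm$, integration against $\pi$ therefore gives
\begin{equation}\label{eq-kant}
\begin{gathered}
\int Q_1\psi\,\d\mu_0-\int\psi\,\d\mu_1=\frac12W_2^2(\mu_0,\mu_1),\\
\int|\nabla\psi|^2\,\d\mu_1\le W_2^2(\mu_0,\mu_1).
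\end{gathered}
\end{equation}

\section{Proof of Proposition \ref{prop-hwi}}\label{sec-proof}

\subsection*{Auxiliary lemmas}
The measures have to be truncated, but not smoothed. Fix $o\in\X$ and, for $k\ge1$, let
\[
\chi_k:=\min\big\{1,(2-\sfd(o,\cdot)/k)^+\big\}.
\]
These functions are compactly supported and $1/k$-Lipschitz, and they increase to $1$.

\begin{lemma}\label{lem-trunc}
Let $\mu=\rho\mm\in\prob$. There are probability measures $\mu^k$ with compact supports and bounded densities such that $\Ent{\mu^k}\to\Ent\mu$ in $[0,\infty]$. Moreover $\Fis{\mu^k}\to\Fis\mu$ if $\Fis\mu<\infty$, and $W_2(\mu^k,\mu)\to0$ if $\mu\in\probt$.
\end{lemma}

\begin{proof}
Let $r_k:=\chi_k^2\min\{\rho,k\}\uparrow\rho$ and $Z_k:=\int r_k\,\d\mm\uparrow1$, and for large $k$ put $\mu^k:=Z_k^{-1}r_k\mm$. The entropies converge, by monotone convergence for $(r_k\log r_k)^+$ and bounded convergence for $(r_k\log r_k)^-$. If $\sqrt\rho\in W^{1,2}$, then
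\[
\nabla\sqrt{r_k}=\chi_k\mathbf 1_{\{\rho<k\}}\nabla\sqrt\rho+\sqrt{\min\{\rho,k\}}\,\nabla\chi_k\longrightarrow\nabla\sqrt\rho\quad\text{in }L^2(\mm).
\]
If $\mu\in\probt$, leave the common mass $r_k\mm$ in place and couple the remainders arbitrarily. This gives
\[
W_2^2(\mu^k,\mu)\le2\int\sfd^2(o,\cdot)\big[(\rho-r_k)+(Z_k^{-1}-1)r_k\big]\,\d\mm\longrightarrow0.\qedhere
\]
\end{proof}

The first estimate is the logarithmic form \cite{BoGL01,Wang10} of Wang's Harnack inequality \cite{Wang97}, with its usual proof. We write
\[
b(t):=\int_0^te^{2\kappa s}\,\d s=t+\kappa t^2+O(t^3).
\]

\begin{lemma}[Log-Harnack inequality]\label{lem-harnack}
Let $f>0$ be a Borel function with $\log f$ bounded. For all $t>0$ and $x,y\in\X$,
\[
P_t(\log f)(y)\le\log P_tf(x)+\frac{\sfd^2(x,y)}{4b(t)}.
\]
\end{lemma}

\begin{proof}
As $P_t$ has a kernel, both sides are stable under bounded a.e.\ convergence of $\log f$. We may thus assume $\log f\in C_c^\infty(\X)$. The function $u_s:=\log P_{t-s}f$ solves
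\[
\partial_su_s+Lu_s=-|\nabla u_s|^2.
\]
By \eqref{eq-be} and $LP_{t-s}f=P_{t-s}Lf$, the functions $u_s,\nabla u_s,\partial_su_s,Lu_s$ are uniformly bounded, which justifies the differentiation below.

Let $\gamma:[0,t]\to\X$ run along a minimal geodesic from $x$ to $y$ with speed $|\dot\gamma_s|=e^{2\kappa s}\sfd(x,y)/b(t)$, and put $G_s:=P_s(|\nabla u_s|^2)(\gamma_s)$. By \eqref{eq-be},
\begin{align*}
\frac{\d}{\d s}\big[P_su_s(\gamma_s)\big]
&=-G_s+\langle\nabla P_su_s(\gamma_s),\dot\gamma_s\rangle
\le-G_s+e^{-\kappa s}|\dot\gamma_s|\sqrt{G_s}\\
&\le\frac14e^{-2\kappa s}|\dot\gamma_s|^2=e^{2\kappa s}\,\frac{\sfd^2(x,y)}{4b(t)^2}.
\end{align*}
Integrate over $[0,t]$.
\end{proof}

The second estimate is the integral maximum principle \cite{Aronson67,Grigoryan94}, a standard tool for Gaussian heat kernel bounds. We use it with a Hopf--Lax weight. It does not depend on curvature.

\begin{lemma}[Integral maximum principle]\label{lem-imp}
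For $f\in L^2(\mm)$, bounded Lipschitz $\psi$ and $\eps>0$,
\[
\int(P_\eps f)^2\,e^{Q_1\psi/\eps}\,\d\mm\le\int f^2\,e^{\psi/\eps}\,\d\mm.
\]
\end{lemma}

\begin{proof}
Let $f_s:=P_{\eps s}f$, $\psi_s:=Q_s\psi$ and $E(s):=\int f_s^2e^{\psi_s/\eps}\,\d\mm$. The weight is bounded and Lipschitz in $(s,x)$, so $E$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. Use \eqref{eq-ibp} with $v=f_se^{\psi_s/\eps}$, and then \eqref{eq-hj}. For a.e.\ $s$ we get
\begin{align*}
E'(s)&=\int\Big(-2\eps|\nabla f_s|^2-2f_s\langle\nabla f_s,\nabla\psi_s\rangle+\frac1\eps f_s^2\,\partial_s\psi_s\Big)e^{\psi_s/\eps}\,\d\mm\\
&\le-\frac1{2\eps}\int\big|2\eps\nabla f_s+f_s\nabla\psi_s\big|^2e^{\psi_s/\eps}\,\d\mm\le0.\qedhere
\end{align*}
\end{proof}

The main lemma applies the two estimates to the same function.

\begin{lemma}\label{lem-main}
Let $\mu_0,\mu_1\in\probt$, let $h$ be bounded and Borel, and let $\psi$ be bounded and Lipschitz. For every $\eps>0$,
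\begin{multline*}
\int P_\eps h\,\d\mu_1-\log\int e^h\,\d\mm+\frac1\eps\Big(\int Q_1\psi\,\d\mu_0-\int P_\eps\psi\,\d\mu_1\Big)\\
\le\Ent{\mu_0}+\frac{W_2^2(\mu_0,\mu_1)}{2b(\eps)}.
\end{multline*}
\end{lemma}

\begin{proof}
Define $f>0$ by $f^2=e^{h-\psi/\eps}$. Multiply Lemma \ref{lem-harnack} by $2$, integrate against a coupling of $\mu_0$ and $\mu_1$, and take the infimum over couplings:
\[
\int P_\eps\Big(h-\frac\psi\eps\Big)\,\d\mu_1\le\int\log\big[(P_\eps f)^2\big]\,\d\mu_0+\frac{W_2^2(\mu_0,\mu_1)}{2b(\eps)}.
\]
On the other hand, \eqref{eq-jensen} and Lemma \ref{lem-imp} give
\begin{align*}
\int\Big(\log\big[(P_\eps f)^2\big]+\frac{Q_1\psi}\eps\Big)\,\d\mu_0
&\le\Ent{\mu_0}+\log\int(P_\eps f)^2e^{Q_1\psi/\eps}\,\d\mm\\
&\le\Ent{\mu_0}+\log\int e^h\,\d\mm.
\end{align*}
Add the two inequalities.
\end{proof}

\subsection*{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop-hwi}]
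By Remark \ref{rem-setting}(b) we may assume $\Fis{\mu_1}<\infty$. By Lemma \ref{lem-trunc} we may also assume that $\mu_0$ and $\mu_1=\rho_1\mm$ have compact supports and that $\rho_1$ is bounded. Then $\rho_1\in W^{1,2}$, with $\nabla\rho_1=2\sqrt{\rho_1}\,\nabla\sqrt{\rho_1}$.

Write $W:=W_2(\mu_0,\mu_1)$. Apply Lemma \ref{lem-main} with the potential $\psi$ of \eqref{eq-kant} and with $h:=\log(\rho_1+\delta)$, where $\delta>0$. In view of the identity in \eqref{eq-kant}, it reads
\begin{multline*}
\int P_\eps h\,\d\mu_1-\log(1+\delta)-\Ent{\mu_0}\\
\le\int\frac{P_\eps\psi-\psi}{\eps}\,\rho_1\,\d\mm+\Big(\frac1{b(\eps)}-\frac1\eps\Big)\frac{W^2}2.
\end{multline*}
Let $\eps\downarrow0$. The first integral tends to $\int h\,\d\mu_1\ge\Ent{\mu_1}$, and $1/b(\eps)-1/\eps$ tends to $-\kappa$. By \eqref{eq-ibp} and the continuity of $t\mapsto P_t\psi$ in $W^{1,2}$, the second integral tends to
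\[
-\int\langle\nabla\psi,\nabla\rho_1\rangle\,\d\mm\le\Big(\int|\nabla\psi|^2\,\d\mu_1\Big)^{1/2}\sqrt{\Fis{\mu_1}}\le W\sqrt{\Fis{\mu_1}},
\]
where we used the Cauchy--Schwarz inequality and \eqref{eq-kant}. Hence
\[
\Ent{\mu_1}-\Ent{\mu_0}\le W\sqrt{\Fis{\mu_1}}-\frac\kappa2W^2+\log(1+\delta),
\]
and $\delta>0$ is arbitrary.
\end{proof}

\section{Final remarks}\label{sec-remarks}

\subsection*{The earlier semigroup argument}
For $\psi=0$, Lemma \ref{lem-main} is, up to a factor $2$ in the cost, the entropy--cost estimate of \cite{BoGL01} and \cite[(12)]{BaGL15}. The idea of integrating the log-Harnack inequality and then applying \eqref{eq-jensen} comes from these papers. They continue with de Bruijn's identity and the decay of the Fisher information. For general $\kappa$, with $W=W_2(\mu_0,\mu_1)$ and $I=\Fis{\mu_1}$, that scheme leads to
\[
\Ent{\mu_1}-\Ent{\mu_0}\le aI+\Big(\frac1{4a}-\frac\kappa2\Big)W^2,\qquad a=\int_0^te^{-2\kappa s}\,\d s.
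\]
If $\kappa>0$ then $a<1/2\kappa$, so the optimal value $a=W/(2\sqrt I)$ is out of reach when $\kappa W>\sqrt I$. One can fill this gap by proving the logarithmic Sobolev and Talagrand inequalities separately. Together with the triangle inequality, they give $\Ent{\mu_1}\le I/2\kappa$ and $\Ent{\mu_0}\ge\frac\kappa2(W-\sqrt I/\kappa)^2$ in the missing range. In our proof, Lemma \ref{lem-imp} and the potential $\psi$ take the place of all these steps: de Bruijn's identity, the decay of the Fisher information, the optimization in time, the separate proof of Talagrand's inequality and the distinction of cases.

\subsection*{The evolution variational inequality}
In Lemma \ref{lem-main} the functions $h$ and $\psi$ are independent of each other. Take the supremum over both, using the dual formulas for the entropy and for $W_2$. If $P_t\mu_1$ denotes the heat flow issued from $\mu_1$, the result is
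\[
\Ent{P_t\mu_1}+\frac{W_2^2(\mu_0,P_t\mu_1)}{2t}\le\Ent{\mu_0}+\frac{W_2^2(\mu_0,\mu_1)}{2b(t)},\qquad t>0.
\]
This is an integrated form of the evolution variational inequality of \cite{DS08,AGS15}, obtained here without any curve joining $\mu_0$ to $\mu_1$. Running the Hopf--Lax semigroup against the heat flow is an idea of Kuwada \cite{Kuwada10}, which is also central in \cite{AGS15,BaGL15}. Exponential integrals of $Q_s\psi$ appear in \cite{BoGL01}.

\subsection*{The Schr\"odinger problem}
The functions $f=\sqrt{\rho_1}\,e^{-\psi/2\eps}$ and $\tilde f=\sqrt{\rho_0}\,e^{Q_1\psi/2\eps}$, where $\mu_0=\rho_0\mm$, can be viewed as an explicit substitute for the solution of the Schr\"odinger system used in \cite{GLRT}. Lemma \ref{lem-imp} and the Cauchy--Schwarz inequality give $\int\tilde f\,P_\eps f\,\d\mm\le1$. This is a dual counterpart of the lower bound
\[
\frac{W_2^2(\mu_0,\mu_1)}{4\eps}+\frac{\Ent{\mu_0}+\Ent{\mu_1}}2
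\]
for the entropic cost, which is derived from the Benamou--Brenier formula in \cite{DLR13}, see also \cite{EMR15}.

\subsection*{The gradient estimate}
We recall a standard maximum principle proof of \eqref{eq-be}, so that the argument can be checked all the way from Bochner's formula
\[
\tfrac12L|\nabla u|^2-\langle\nabla u,\nabla Lu\rangle=|\Hess\,u|^2+(\Ric+\Hess\,V)(\nabla u,\nabla u).
\]
Let $v_t:=(1+e^{2\kappa t}|\nabla P_tf|^2)^{1/2}$. This function is smooth for $t>0$, and $t\mapsto v_t$ is continuous in $L^2(\mm)$ on $[0,\infty)$. By Bochner's formula and \eqref{eq-cd},
\[
(L-\partial_t)(v_t^2)\ge2e^{2\kappa t}|\Hess\,P_tf|^2\ge2|\nabla v_t|^2,
\]
and therefore $\partial_tv_t\le Lv_t$. So $z_t:=(v_t-P_tv_0)^+$ satisfies
\[
\frac{\d}{\d t}\int\chi_k^2z_t^2\,\d\mm\le-2\int\langle\nabla(\chi_k^2z_t),\nabla z_t\rangle\,\d\mm\le2\int z_t^2|\nabla\chi_k|^2\,\d\mm\le\frac2{k^2}\int z_t^2\,\d\mm.
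\]
Integrate in time from $z_0=0$ and let $k\to\infty$ to get $z_t=0$. Thus $v_t^2\le(P_tv_0)^2\le P_t(v_0^2)=1+P_t(|\nabla f|^2)$, which is \eqref{eq-be}.

\end{document}
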